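# Linear programs of treewidth τ in Õ(n τ^{1.3455}) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Lee and Ye showed that a linear program with $n$ variables and treewidth $\tau$ can be solved to accuracy $\varepsilon$ in time $\tilde O(n\tau^2\log(1/\varepsilon))$. The best exponent of $\tau$ obtained since is $(\omega+1)/2$, which is $1.625$ with the bound $\omega\le 9/4$. We lower the exponent to $1.3455$ with a Las Vegas algorithm, and to $3/2$ with a deterministic algorithm. Both results come from a new data structure for low-treewidth linear systems under batches of entry updates.

## 1. Introduction

We use the setting of [DLY, Theorem 1.1]. The problem is
$$\mathrm{OPT}=\min\{c^\top x:\ Ax=b,\ \ell\le x\le u\},$$
where $A\in\mathbb R^{d\times n}$ has rank $d$. The *dual graph* has the rows of $A$ as vertices. Two rows are adjacent if they are both nonzero in some column. We are given:

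- a tree decomposition of the dual graph of width at most $\tau$ (with $\tau\ge1$) and, as usual, $O(n)$ bags;
- a number $r>0$ such that some $x$ satisfies $Ax=b$ and $\ell+r\le x\le u-r$;
- an accuracy $0<\varepsilon\le1/2$.

Put $L=\|c\|_2$, $R=\|u-\ell\|_2$ and $\Lambda=\log(R/(r\varepsilon))$. An *$\varepsilon$-solution* is an exactly feasible $x$ with $c^\top x\le \mathrm{OPT}+\varepsilon LR$. As in earlier work, time counts exact real arithmetic operations, including square roots. The notation $\tilde O$ hides factors polylogarithmic in the dimension.

Let $\omega(a_1,a_2,a_3)$ be the exponent of multiplying an $n^{a_1}\times n^{a_2}$ matrix by an $n^{a_2}\times n^{a_3}$ matrix, and let $\omega=\omega(1,1,1)$.

### Previous results

Dong, Lee and Ye [DLY] find an $\varepsilon$-solution in time $\tilde O(n\tau^2\Lambda)$. Gu and Song [GS] repaired a step of that proof and improved the time to $\tilde O(n\tau^{(\omega+1)/2}\Lambda)$. Dong, Goranci, Li, Sachdeva and Ye [DGLSY] gave a simpler proof of the same bound. To my knowledge it is the best bound that is nearly linear in $n$. All three algorithms are randomized.

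OpenAI [OAI] recently proved $\omega\le9/4$, so the previous exponent is now $1.625+o(1)$. Uznański [U, Corollary 1.2] (see also [ABZ, Theorem 1.2]) extended that result to
$$\omega(\kappa,1,1)\le 1+\kappa+\frac1{4\kappa}\qquad(\kappa\ge1/2).\tag{1}$$

### New results

**Theorem 1.** Fix $\kappa\in[1,3/2]$ with $\omega(\kappa,1,1)<5/2$, and put $\gamma=2-\kappa/2$. A Las Vegas algorithm finds an $\varepsilon$-solution in expected time $\tilde O(n\tau^{\gamma}\Lambda)$. By (1) we may take $\kappa=1.309$, which gives
$$\tilde O\big(n\,\tau^{1.3455}\log(R/(r\varepsilon))\big).$$

**Theorem 2.** A deterministic algorithm finds an $\varepsilon$-solution in time $\tilde O(n\tau^{3/2}\Lambda)$.

| Algorithm | Exponent of $\tau$ | Type |
|---|---|---|
| [DLY] | $2$ | randomized |
| [GS], [DGLSY] | $(\omega+1)/2$, now $1.625$ | randomized |
| Theorem 2 | $1.5$ | deterministic |
| Theorem 1 | $1.3455$ | Las Vegas |

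The improvement does not depend on the 2026 multiplication bounds. Since $\omega(\kappa,1,1)\le\omega+\kappa-1$, Theorem 1 gives every exponent above $(\omega+1)/2-1/4$. Even the older bound $\omega<2.372$ gives $1.436$. Theorem 2 needs only $\omega<5/2$.

We do not reach the exponent $\omega-1\le1.25$ of solving one linear system by nested dissection. The gap shrinks from $0.375$ to less than $0.1$. For $\tau\ge n^{0.93}$, the dense solvers [CLS, B20], which now take time $n^{9/4+o(1)}\Lambda$, remain faster.

### Method

We express the current iterate of a robust interior point method as the solution of one linear system of width $\tilde O(\tau)$. Its entries change in batches. Over $\sqrt n$ steps, the batch sizes $K$ satisfy $\sum\sqrt K=\tilde O(\sqrt n)$. It therefore suffices to process a batch in time $\tilde O(\sqrt{nK}\,\tau^\gamma)$.

Batched low-rank updates along an elimination tree give $\gamma=3/2$. They give no more, because every node touched costs $\tau^2$. To go further, we cut the bottom of the tree into clusters of about $\tau^\kappa$ unknowns. Each cluster stores an old inverse in a form from which any entry can be read in time $\tilde O(\tau)$. It holds recent changes in a single Woodbury correction, so a small batch does not pay $\tau^2$ at the nodes inside the cluster.

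For Theorem 2, we replace random sketches by exact Gram matrices maintained along the tree.

Several ingredients are known:

- The robust method with a $\cosh$ potential and dyadic refreshing follows [CLS, B20, DLY, LV].
- Encoding an iterative algorithm as one dynamic linear system is an idea of [B21].
- Nested dissection is from [LRT], and low-rank updates of its Schur complements are used in [DGLSY].
- Delayed Woodbury updates for dense matrices appear in [S, BNS, CLS].
- Checking the output of a sketch exactly, to avoid adaptivity, is from [BLSS].

The proofs below are self-contained apart from the stated facts on matrix multiplication and the Johnson–Lindenstrauss lemma.

## 2. A matrix multiplication bound

Fix $\kappa$ and $\gamma$ as in Theorem 1. The function $\omega(\cdot,\cdot,\cdot)$ is symmetric, monotone, homogeneous and subadditive [LR]. In particular it is convex and Lipschitz. An invertible $k\times k$ matrix can be inverted in time $O(k^{\omega'})$ for any fixed $\omega'>\omega$ [BH].

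Write $\mathsf{MM}(p,q,k)$ for the cost of a matrix product with these three dimensions, in any order. Since $\omega<5/2$, cutting into $k\times k$ blocks gives
$$\mathsf{MM}(p,q,k)=O(pq\sqrt k)\qquad\text{for }k\le\min(p,q).\tag{2}$$

**Lemma 3.** We have $\omega<1+\gamma\le 5/2$. Moreover, for $w\le p\le w^\kappa$ and $1\le k\le w$,
$$\mathsf{MM}(p,w,k)=O\Big(w^\gamma\sqrt{p\,(k+pw^{1-\kappa})}\Big).$$

*Proof.* We claim that
$$\omega(a,1,e)<\gamma+(a+e)/2\quad\text{on the triangle }\ 1\le a\le\kappa,\ \ a+1-\kappa\le e\le1 .$$
By convexity it suffices to check the three vertices $(a,e)$.

- At $(\kappa,1)$ the claim is the hypothesis $\omega(\kappa,1,1)<5/2$.
- At $(1,1)$, adding the three permutations of $(\kappa,1,1)$ gives $(2+\kappa)\omega<15/2\le(2+\kappa)(3-\kappa/2)$. Hence $\omega<1+\gamma$.
- At $(1,2-\kappa)$, adding two permutations gives $\omega(1+\kappa,1+\kappa,2)<5$. Hence
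$$\omega(1,1,2-\kappa)\le\omega\Big(1,1,\frac2{1+\kappa}\Big)<\frac5{1+\kappa}\le\frac72-\kappa .$$
The last inequality is $(\kappa-1)(2\kappa-3)\le0$.

By compactness the claim holds with a uniform positive margin. Rounding $(a,e)$ up to a sufficiently fine fixed grid therefore gives $\mathsf{MM}(w^a,w,w^e)=O(w^{\gamma+(a+e)/2})$, uniformly on the triangle. Now take $w^a=p$ and $w^e=\max(k,pw^{1-\kappa})$. ∎

## 3. Dynamic nested linear systems

Take a complete binary tree with all leaves at the same depth. Each node $v$ *owns* a set $I_v$ of $w$ indices, and these sets partition $\{1,\dots,N\}$. Let $D_v$ be the set of indices owned in the subtree of $v$.

An $N\times N$ system $M\xi=f$ is *$w$-nested* if:

1. $M[I_v,I_{v'}]=0$ unless one of $v,v'$ lies in the subtree of the other;
2. $M[D_v,D_v]$ is invertible for every $v$.

An *update of size $K$* changes $K$ entries of $M$ and $f$ at once and leaves the system nested. A *query of size $K$* asks for $K$ entries of $\xi$. We assume $1\le K=O(N)$.

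**Theorem 4.**

(a) There is a deterministic data structure for $w$-nested systems with initialization time $\tilde O(Nw^\gamma)$. An update or query of size $K$ takes amortized time $\tilde O(\sqrt{NK}\,w^\gamma)$.

(b) With $3/2$ in place of $\gamma$, it can also support the following operation for a fixed index set $Q$. Given $\theta>0$, list all $i\in Q$ with $|\xi_i|\ge\theta$. This operation counts as having size $K=1+\|\xi[Q]\|_2^2/\theta^2$.

### 3.1 Elimination

Let $F$ be a square matrix indexed by $D\sqcup B$, with $F[D,D]$ invertible. Its *elimination data* are the matrix $G$, equal to $F[D,D]^{-1}$ padded with zeros, and
$$X=(\mathrm{Id}-GF)[\cdot,B],\qquad Y=(\mathrm{Id}-FG)[B,\cdot],\qquad S=(F-FGF)[B,B].$$
Thus $X$ is the unique matrix with $X[B,\cdot]=\mathrm{Id}$ and $(FX)[D,\cdot]=0$. Also, $S=(FX)[B,\cdot]$ is the Schur complement.

Suppose $F'=F+UV^\top$ also has an invertible $D$-block. Then $C=\mathrm{Id}+V^\top GU$ is invertible, since $\det C=\det F'[D,D]/\det F[D,D]$. The new data are
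$$\begin{aligned}G'&=G-GUC^{-1}V^\top G,& X'&=X-GUC^{-1}V^\top X,\\ Y'&=Y-YUC^{-1}V^\top G,& S'&=S+YUC^{-1}V^\top X.\end{aligned}\tag{3}$$
The first formula is Woodbury's identity. For the stated $X'$, multiplying out gives
$$F'X'=FX+(\mathrm{Id}-FG)UC^{-1}V^\top X .$$
This vanishes on the rows $D$, which proves the formulas for $X'$ and $S'$. The formula for $Y'$ is symmetric.

We apply this to a nested system. Append $-f$ to $M$ as column $0$, append a zero row $0$, and put $\xi_0=1$. Regard the index $0$ as lying above the root. Let $B_v$ consist of $0$ and the indices owned by proper ancestors of $v$, and let $J_v=I_v\cup B_v$. Both sets have size $\tilde O(w)$. Every child $v'$ of $v$ has $B_{v'}=J_v$.

An entry *belongs* to the lower of the owners of its row and its column. Let $M_v$ be the matrix on $D_v\sqcup B_v$ formed by the entries that belong to nodes in the subtree of $v$. Denote its elimination data by $G_v,X_v,Y_v,S_v$.

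Define a matrix on $J_v=I_v\sqcup B_v$ by
$$F_v=(\text{entries belonging to }v)+\sum_{v'\text{ child of }v}S_{v'} .$$
It is the Schur complement of $M_v$ after eliminating the sets $D_{v'}$ of the children. So $F_v[I_v,I_v]$ is invertible, and eliminating $I_v$ from $F_v$ gives $S_v$. Denote the other elimination data of $F_v$ by $G_v^\circ,X_v^\circ,Y_v^\circ$.

Let $\bar X_v$ be the $(D_v\cup B_v)\times J_v$ matrix that equals $X_{v'}$ on the rows $D_{v'}$ for each child $v'$, and equals the identity on the rows $J_v$. Define $\bar Y_v$ in the same way by columns. Eliminating in two stages gives
$$X_v=\bar X_vX_v^\circ,\qquad Y_v=Y_v^\circ\bar Y_v,\qquad G_v=\sum_{v'\text{ child of }v}G_{v'}+W_v\bar Y_v,\quad\text{where } W_v=\bar X_vG_v^\circ.\tag{4}$$
The matrix $W_v$ is supported on $D_v\times I_v$, and $\bar Y_v[I_v,\cdot]$ is supported on the columns $D_v$. The solution satisfies
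$$\xi[D_v\cup B_v]=X_v\,\xi[B_v],\qquad \xi[J_v]=X_v^\circ\,\xi[B_v].\tag{5}$$

Call $F_v,G_v^\circ,X_v^\circ,Y_v^\circ,S_v$ the *local data* of $v$. Call $X_v,Y_v,W_v$ its *explicit data*. A *$k$-factorization* of a matrix is a representation $UV^\top$ in which $U$ and $V$ have at most $k$ columns.

**Lemma 5.** Consider an update in which $k_v$ changed entries belong to nodes in the subtree of $v$. The data can be updated bottom-up, skipping nodes with $k_v=0$. Apart from $\tilde O(1)$ time per changed entry, node $v$ costs:

1. $\tilde O(w^2\sqrt{k_v})$ for its local data alone;
2. $\tilde O\big(w^\gamma\sqrt{p(k_v+pw^{1-\kappa})}\big)$ for its local and explicit data, if $p=|D_v|\le w^\kappa$.

Computing these data afresh from the children's data costs $\tilde O(w^{5/2})$ and $\tilde O(pw^\gamma)$, respectively.

If $k_v\le w$, we also obtain a $k_v$-factorization of the change $\Delta S_v$. To update its local data, a node needs from each child $v'$ only the current $S_{v'}$ and, when $k_{v'}\le w$, this factorization.

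*Proof.* Put $k=\min(k_v,w)$. If $k_v>w$, recompute the data from the definitions and (4). All ancestors of $v$ are then in the same case, so no factorizations are needed.

Suppose $k_v\le w$. Concatenate the children's factorizations and add one column for each changed entry belonging to $v$. This is a $k_v$-factorization of $\Delta F_v$. Formula (3) gives $k_v$-factorizations of the changes of all the other local data. We multiply them out and add them to the stored matrices.

For the explicit data, let $h_v$ be the height of $v$, with $h_v=1$ at leaves. We produce $h_vk_v$-factorizations of $\Delta X_v$, $\Delta Y_v$ and $\Delta W_v$. By induction, the children supply an $(h_v-1)k_v$-factorization of $\Delta\bar X_v$. Now use the product rule
$$\Delta X_v=(\Delta\bar X_v)\,X_v^{\circ,\mathrm{old}}+\bar X_v^{\mathrm{new}}\,\Delta X_v^\circ .$$
The matrices $Y_v$ and $W_v$ are treated in the same way. Again we multiply the changes out and add them.

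In both cases, the local data cost $\tilde O(\mathsf{MM}(w,w,k))$ plus one $k\times k$ inversion, and the explicit data cost $\tilde O(\mathsf{MM}(p,w,k))$. The inversion costs $O(k^{1+\gamma})$, and $k^{1+\gamma}$ is at most both $w^2\sqrt k$ and $w^\gamma\sqrt{pk}$. The bounds now follow from (2) and Lemma 3. Computing afresh is the case $k=w$. ∎

### 3.2 Clusters

A *cluster* is a maximal rooted subtree with $|D_v|\le w^\kappa$. All clusters own the same number $P$ of indices, and $w\le P\le w^\kappa$. Nodes outside clusters are *top nodes*. If there is a top node, then $2P+w>w^\kappa$, so $P>w^\kappa/3$.

Put
$$k_0=\lfloor Pw^{1-\kappa}\rfloor,\qquad \mathcal B(k)=w^\gamma\sqrt{Pk}.$$
Then $1\le k_0\le w$. From $\gamma=2-\kappa/2$ we get
$$k_0w\sqrt k\le\mathcal B(k),\qquad\text{and}\qquad w^2\sqrt k=O(\mathcal B(k))\ \text{ if there is a top node.}\tag{6}$$

**Lemma 6.** A cluster with root $a$ can perform each of the following operations in amortized time $\tilde O(\mathcal B(k))$.

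1. Accept $k$ changes to entries belonging to its nodes, and update a stored copy of the current $S_a$. If $k\le w$, also return a $k$-factorization of $\Delta S_a$.
2. Given $\xi[B_a]$, return $k$ requested entries of $\xi[D_a]$.

*Proof.* The cluster stores the local and explicit data of all its nodes as they were at an earlier time, the *checkpoint*. In this proof, $G_a,X_a,Y_a,W_v,\bar Y_v$ refer to the checkpoint.

The cluster also stores a list of at most $k_0$ *pending* changes made since the checkpoint, counted with multiplicity. Their sum is $UV^\top$, where $U$ and $V$ have one column per change, and each column is a multiple of a unit vector. Finally, the cluster stores $C^{-1}$, where $C=\mathrm{Id}+V^\top G_aU$. This inverse exists because the system is nested both at the checkpoint and now.

*Moving the checkpoint.* Apply Lemma 5 to $k$ changes. On each level of the cluster, the sizes $p$ sum to at most $P$ and the numbers $k_v$ sum to at most $k$. By Cauchy–Schwarz, the total cost is
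$$\tilde O\Big(w^\gamma\sqrt{P(k+Pw^{1-\kappa})}\Big)=\tilde O(\mathcal B(k+k_0)).\tag{7}$$
To *flush* is to do this for the pending changes and empty the list. A flush costs $\tilde O(\mathcal B(k_0))$ and does not alter the current system.

*Operations with $k>k_0$.* First flush. For an update, apply Lemma 5 to the new changes. By (7) this costs $\tilde O(\mathcal B(k))$, and it supplies the required output. For a query, use (5) at cost $\tilde O(kw)$. This is within the budget because $k\le P$.

From now on assume $k\le k_0$.

*Reading a submatrix of $G_a$.* Let $E,E'$ be index sets of size at most $k_0$, one of them of size at most $k$. Unrolling (4) gives
$$G_a[E,E']=\sum_{v\text{ in the cluster}}W_v[E\cap D_v,I_v]\;\bar Y_v[I_v,E'\cap D_v],$$
with each term padded by zeros. All factors are submatrices of stored matrices or of the identity. Only nodes whose set $D_v$ meets both $E$ and $E'$ contribute.

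By (2) and $k_0\le w$, the term for $v$ costs $O\big(w\sqrt k\,(|E\cap D_v|+|E'\cap D_v|)\big)$. The sets $D_v$ on one level are disjoint. So the submatrix costs $\tilde O(k_0w\sqrt k)$.

*Updates.* If the new changes would make the list longer than $k_0$, first flush. Then append the changes to $U$ and $V$. The matrix $C$ gains $k$ rows and columns:
$$C'=\begin{pmatrix}C&C_{12}\\C_{21}&C_{22}\end{pmatrix}.$$
The new blocks are obtained from submatrices of $G_a$ of the kind just described. Both $C$ and $C'$ are invertible, so
$$C'^{-1}=\begin{pmatrix}C^{-1}&0\\0&0\end{pmatrix}+\underbrace{\begin{pmatrix}-C^{-1}C_{12}\\ \mathrm{Id}\end{pmatrix}(C_{22}-C_{21}C^{-1}C_{12})^{-1}}_{Z_1}\ \underbrace{\begin{pmatrix}-C_{21}C^{-1}&\mathrm{Id}\end{pmatrix}}_{Z_2}.$$
Computing this takes time $O(k_0^2\sqrt k)$. By (3), the current Schur complement changes by
$$(Y_aUZ_1)(Z_2V^\top X_a).$$
The matrices $Y_aU$ and $V^\top X_a$ consist of at most $k_0$ scaled columns and rows of stored matrices. So this $k$-factorization costs $\tilde O(k_0w\sqrt k)$.

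Adding it to the stored copy costs $\tilde O(w^2\sqrt k)$ if there is a top node. Otherwise $B_a=\{0\}$ and it costs $O(k)$. By (6), all these costs are $\tilde O(\mathcal B(k))$.

It remains to pay for a flush caused by overflow. The pending batches and the incoming batch have sizes $k_1,k_2,\dots$ with sum greater than $k_0$. Hence $\mathcal B(k_0)\le\sum_i\mathcal B(k_i)$, and we charge the flush to these batches. Each batch is charged at most twice.

*Queries.* By (3) and (5), the answer consists of $k$ entries of
$$X_a\xi[B_a]-G_aU\,C^{-1}\,(V^\top X_a)\,\xi[B_a].$$
We need $k+k_0$ rows of $X_a$, one product of $C^{-1}$ with a vector, and one $k\times k_0$ submatrix of $G_a$. The cost is $\tilde O(k_0w\sqrt k)=\tilde O(\mathcal B(k))$. ∎

### 3.3 Proof of Theorem 4

**(a)** Use Lemma 6 in each cluster, and keep the current local data at each top node.

By Lemma 5, initializing the clusters costs $\tilde O(Nw^\gamma)$. There are $O(N/w^\kappa)$ top nodes. They cost $\tilde O(Nw^{5/2-\kappa})$ in total, and $5/2-\kappa\le\gamma$.

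For an update, process the affected clusters. Then process the affected top nodes bottom-up by Lemma 5(1).

For a query, start from $\xi_0=1$ and walk down towards the requested indices. At each top node visited, apply (5) in time $\tilde O(w^2)$. Then query the clusters reached.

In either case, a cluster or top node whose subtree contains $k$ items of the batch costs $\tilde O(\mathcal B(k))$, by (6). There are at most $N/P$ clusters, and at most $N/P$ top nodes on each level. By Cauchy–Schwarz, the clusters together, and each level of top nodes, cost
$$\tilde O\big(w^\gamma\sqrt P\cdot\sqrt{KN/P}\big)=\tilde O(\sqrt{NK}\,w^\gamma).$$

**(b)** Use no clusters, and keep the current local data at every node. A level has at most $N/w$ nodes. So the same argument gives initialization time $\tilde O(Nw^{3/2})$ and operation time $\tilde O(w^2\sqrt{KN/w})=\tilde O(\sqrt{NK}\,w^{3/2})$.

Let $\Pi_v$ be the diagonal $0/1$ matrix on $J_v$ that selects $Q\cap I_v$. We also store the $B_v\times B_v$ matrices
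$$\Gamma_v=(X_v^\circ)^\top\Big(\Pi_v+\sum_{v'\text{ child of }v}\Gamma_{v'}\Big)X_v^\circ .$$
Induction and (5) give
$$\xi[B_v]^\top\Gamma_v\,\xi[B_v]=\|\xi[Q\cap D_v]\|_2^2.\tag{8}$$

If $k_v>w$, recompute $\Gamma_v$. Otherwise the product rule gives, by induction, a $2h_vk_v$-factorization of $\Delta\Gamma_v$: each outer factor contributes $k_v$ columns, and the children contribute at most $2(h_v-1)k_v$. Either way the cost is $\tilde O(w^2\sqrt{k_v})$.

To list the large entries, start at the root. At a visited node, evaluate (8). If the value is at least $\theta^2$, compute $\xi[J_v]$, inspect the entries in $Q\cap I_v$, and visit the children. On each level we visit $O(\min(K,N/w))=O(\sqrt{KN/w})$ nodes, at cost $\tilde O(w^2)$ each. ∎

## 4. Path following

A matrix has *cutwidth at most $\sigma$* if, for every $i$, at most $\sigma$ rows have nonzero entries both in a column $\le i$ and in a column $>i$.

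In this section we consider a program $\min\{c^\top x:Ax=b,\ x\ge0\}$ with $m\ge2$ variables. Call it *normalized* if:

- $m$ is a power of two and $\|c\|_\infty\le1$;
- $A$ has full row rank;
- $A\mathbf 1=b$, and $\mathbf 1$ lies in the row space of $A$.

**Proposition 7.** Consider a normalized program of cutwidth at most $\sigma$, where $1\le\sigma\le m$, and let $0<\zeta\le1/2$. A feasible point with value within $\zeta$ of the optimum can be found in expected time $\tilde O(m\sigma^\gamma\log(1/\zeta))$ by a Las Vegas algorithm. It can also be found deterministically in time $\tilde O(m\sigma^{3/2}\log(1/\zeta))$.

### 4.1 The iteration

Products, quotients and scalar functions of vectors are taken coordinatewise. Let $T$ be the least power of two with $T\ge20\sqrt m$, and set
$$\lambda=\lceil20\ln(6m)\rceil,\qquad\alpha=\frac1{100\lambda}\le\frac1{5000},\qquad\theta=\frac{\alpha}{2\log_2T+2}.$$

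A *state* is a positive triple $(x,s,t)$ with $Ax=b$ and $s=c-A^\top y$ for some $y$. Put
$$\rho=\ln(xs/t),\qquad \Psi=\sum_i\cosh(\lambda\rho_i).$$
The state is *centered* if $\Psi\le3m$. This implies $\|\rho\|_\infty\le1/20$. Since $\lambda$ is an integer, $\cosh(\lambda\rho_i)$ and $\sinh(\lambda\rho_i)$ are rational functions of $x_is_i/t$.

To *refresh* coordinate $i$ is to set $(\bar x_i,\bar s_i,\bar\rho_i)=(x_i,s_i,\rho_i)$. An *epoch* starts by refreshing every coordinate and setting $z^0=0\in(\mathbb R^2)^m$. It then performs the following step for $k=1,\dots,T$.

1. Put $g=-\sinh(\lambda\bar\rho)$ and $H=\|\cosh(\lambda\bar\rho)\|_2$. Take the unique $\delta x\in\ker A$ and $\delta s\in\operatorname{im}A^\top$ with
$$p+q=(\alpha/H)\,g,\qquad\text{where } p=\delta x/\bar x,\quad q=\delta s/\bar s .$$
2. Add $\delta x$ to $x$ and $\delta s$ to $s$. Divide $t$ by $1+\alpha/T$. Put $z_i^k=z_i^{k-1}+(p_i,q_i)$ for each $i$.
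3. Refresh exactly those $i$ for which $\|z_i^k-z_i^{k-2^j}\|_\infty\ge\theta$ for some $j\ge0$ with $2^j\mid k$.

**Lemma 8.** If an epoch starts at a centered state, then every step leads to a centered state and satisfies $\|p\|_2^2+\|q\|_2^2\le2\alpha^2$.

*Proof.* Suppose all states so far are centered, and consider the next step.

The time since the last refresh of $i$ is a disjoint union of intervals $(k-2^j,k]$ with $2^j\mid k$, with at most two of each length. None of them triggered a refresh. So each component of $z_i$ has moved by at most $(2\log_2T+2)\theta=\alpha$. That is,
$$|x_i/\bar x_i-1|\le\alpha,\qquad|s_i/\bar s_i-1|\le\alpha .$$
Within an epoch, $t$ changes by a factor of at most $e^\alpha$. Hence $\|\rho-\bar\rho\|_\infty\le3.1\alpha$. Also, the numbers $\mu_i=\bar x_i\bar s_i$ are within a factor $e^{0.1+\alpha}<2$ of one another.

Since $\sum_i\mu_ip_iq_i=\delta x^\top\delta s=0$, we have $\sum_i\mu_i(p_i^2+q_i^2)=\sum_i\mu_i(p_i+q_i)^2$. As $\|g\|_2\le H$, this gives $\|p\|_2^2+\|q\|_2^2\le2\alpha^2$. In particular $x$ and $s$ stay positive.

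These bounds give $|\ln(1+\delta x_i/x_i)-p_i|\le3\alpha|p_i|$, and likewise for $s$ and $q$. So $\rho$ changes by $(\alpha/H)g+e$, where
$$\|e\|_2\le6\alpha^2+\alpha\sqrt m/T\le\alpha/10 .$$
If $\Psi<2m$, the new potential is therefore at most $e^{1.1\lambda\alpha}\cdot2m<3m$.

Suppose $\Psi\ge2m$. By the mean value theorem,
$$\Delta\Psi=\lambda\,\big\langle\sinh(\lambda\tilde\rho),\ (\alpha/H)g+e\big\rangle$$
for some $\tilde\rho$ with $\lambda\|\tilde\rho-\bar\rho\|_\infty\le4.2\lambda\alpha<1/20$. The inequality $|\sinh(a+h)-\sinh a|\le(e^{|h|}-1)\cosh a$ gives $\sinh(\lambda\tilde\rho)=-g+e'$ with $\|e'\|_2\le H/10$. Using $\|g\|_2^2=H^2-m$, we obtain
$$\frac{\Delta\Psi}{\lambda\alpha}\le-\frac{H^2-m}H+\frac H{10}+\frac{1.1H}{10}=-0.79H+\frac mH .$$
Finally, $H\ge m^{-1/2}\sum_i\cosh(\lambda\bar\rho_i)\ge2e^{-1/20}\sqrt m$. So $\Delta\Psi<0$. ∎

Start from $x=\mathbf 1$, $s=c+2\lambda\mathbf 1$ and $t=2\lambda$. This is a state because the program is normalized. It is centered because $\|\rho\|_\infty\le1/\lambda$.

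Each epoch divides $t$ by at least $1+\alpha$. At a centered state, the duality gap is $x^\top s\le2mt$. So $O(\log m\cdot\log(m/\zeta))$ epochs suffice.

To prove Proposition 7, it remains to implement one epoch in expected time $\tilde O(m\sigma^\gamma)$, or in deterministic time $\tilde O(m\sigma^{3/2})$.

Let $2^{\nu(k)}$ be the largest power of two dividing $k$. By Lemma 8,
$$\|z^k-z^{k-2^j}\|_2^2/\theta^2\le2\cdot4^j\alpha^2/\theta^2=\tilde O(4^j).\tag{9}$$
So step $k$ refreshes $\tilde O(4^{\nu(k)})$ coordinates. We also have
$$\sum_{k=1}^T2^{\nu(k)}\le T(\log_2T+1)=\tilde O(\sqrt m).\tag{10}$$

### 4.2 The iterate solves a nested system

Let $\beta$ be the sum of the factors $\alpha/H$ over the steps taken so far in the epoch. Let $\bar\beta_i$ and $\bar z_i$ be the values of $\beta$ and $z_i$ at the last refresh of $i$.

Sum the step equation for coordinate $i$ since its last refresh. This shows that the current $(\beta,x,y,z)$ satisfies
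$$\begin{aligned}
\beta&=\text{its known value},\\
(\bar s_i/\bar x_i)\,x_i+(c-A^\top y)_i&=\bar s_i\big(2+g_i(\beta-\bar\beta_i)\big)&&(1\le i\le m),\\
Ax&=b,\\
z_i&=\bar z_i+\big(x_i/\bar x_i-1,\ \ 1+g_i(\beta-\bar\beta_i)-x_i/\bar x_i\big)&&(1\le i\le m).
\end{aligned}\tag{11}$$
We view (11) as a square linear system. Its four lines are indexed by the unknowns $\beta$, $x$, $y$ and $z$, respectively.

Parts 1 and 2 of a step change just one entry of this system, the value of $\beta$. To refresh $i$, we query $z_i$, which determines $x_i$ and $s_i$. We then change $O(1)$ entries of the system, leaving its solution unchanged, and adjust one term of $H^2$.

We now show that (11) is $O(\sigma)$-nested. Round $\sigma$ up to a power of two and cut the columns into consecutive blocks of length $\sigma$. Use these blocks as the leaves of a complete binary tree, so that every node corresponds to an interval of columns. Assign the unknowns as follows:

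- $x_i$ and $z_i$ are owned by the leaf containing $i$;
- the entry of $y$ for a row of $A$ is owned by the lowest node whose interval contains the support of that row;
- $\beta$ is owned by the root.

An internal node owns at most $\sigma$ rows, since they all cross the cut between its children. A leaf owns at most $\sigma$ rows, since they are linearly independent. Dummy equations $\xi_i=0$ make all nodes own the same number of indices. Condition 1 of nestedness holds by construction.

For condition 2, restrict the system to a subtree. The matrix is block triangular in the order $\beta$, $(x,y)$, $z$. Its only diagonal block that is not an identity is
$$\begin{pmatrix}\operatorname{diag}(\bar s_i/\bar x_i)&-A_v^\top\\A_v&0\end{pmatrix}.$$
Here $A_v$ consists of the rows of $A$ supported inside the interval of $v$, restricted to that interval. It has full row rank, and the diagonal matrix is positive. So the block is invertible.

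### 4.3 Finding the coordinates to refresh

For each $j=0,\dots,\log_2T$, maintain a system containing two copies of (11) on the same tree. The first copy receives every update at once. The second receives the same updates $2^j$ steps later. Call its $z$-unknowns $z'$.

At the leaves, add unknowns $\Delta_i$ with defining equations $\Delta_i=z_i-z_i'$. This extension is block triangular with an identity diagonal block, so the system is still $O(\sigma)$-nested. When part 3 of a step $k\ge2^j$ is reached, it has $\Delta=z^k-z^{k-2^j}$.

**Deterministic algorithm.** Use Theorem 4(b), with $Q$ the set of entries of $\Delta$. Whenever $2^j\mid k$, list the entries of absolute value at least $\theta$ in system $j$. By (9), this operation has size $\tilde O(4^j)$. Perform all the refreshes of a step with one query and one update per copy.

Step $k$ thus causes $\tilde O(1)$ operations, each of size $\tilde O(4^{\nu(k)})$. This count includes the delayed updates. At the end of the epoch, query all of $x$ and $y$, and compute $s=c-A^\top y$. Each column of $A$ has at most $2\sigma+1$ nonzero entries, so computing $s$ costs $O(m\sigma)$.

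By (10), the epoch, including initialization, costs
$$\tilde O\Big(m\sigma^{3/2}+\sqrt m\,\sigma^{3/2}\sum_{k=1}^T2^{\nu(k)}\Big)=\tilde O(m\sigma^{3/2}).\tag{12}$$

**Las Vegas algorithm.** Use Theorem 4(a). At the start of the epoch, draw $h\times2$ matrices $\Phi_1,\dots,\Phi_m$ with independent uniform entries $\pm1/\sqrt h$, where $h=\Theta(\log m)$.

To each system add unknowns $\phi_E\in\mathbb R^h$, one for every dyadic interval $E$ of columns. Their equations are
$$\phi_{\{i\}}=\Phi_i\Delta_i,\qquad\phi_E=\phi_{E_1}+\phi_{E_2}\quad(E_1,E_2\text{ the halves of }E).$$
Let $\phi_E$ be owned by the lowest node whose interval contains $E$. These equations only link a node to itself or to a child. They are triangular with unit diagonal when ordered by $|E|$. So the systems are $\tilde O(\sigma)$-nested and have $\tilde O(m)$ unknowns.

When $2^j\mid k$, search system $j$ level by level, starting with the full interval as the only candidate. Query $\phi_E$ for all candidates in one batch. Keep those with $\|\phi_E\|_2^2\ge\theta^2/2$, and make their halves the next candidates. For each singleton $\{i\}$ that is kept, query $\Delta_i$ and apply the refresh rule exactly.

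The epoch defined in Section 4.1 is a deterministic function of its starting state. Its vectors $z^k$ are therefore independent of $\Phi$. We use the Johnson–Lindenstrauss lemma in the following form [A]: a random $\pm1/\sqrt h$ matrix with $h$ rows preserves the squared norm of a fixed vector within a factor $1\pm\frac12$, except with probability at most $2e^{-h/24}$. By a union bound, with probability at least $1/2$ this holds for all the polynomially many vectors $(z^k-z^{k-2^j})[E]$.

Assume this event. By induction on $k$, the implementation follows Section 4.1 exactly. Indeed, every interval containing an $i$ with $\|\Delta_i\|_\infty\ge\theta$ is kept, and the final test discards all other coordinates.

Moreover, every kept interval has $\|\Delta[E]\|_2^2\ge\theta^2/3$. By (9), each level has $\tilde O(4^j)$ candidates. So step $k$ again causes $\tilde O(1)$ operations of size $\tilde O(4^{\nu(k)})$. The calculation (12), with $\gamma$ in place of $3/2$, bounds the time of the epoch by $\tilde O(m\sigma^\gamma)$.

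Abort an attempt if it exceeds this time bound or meets an undefined operation. At the end of an attempt, check directly in time $\tilde O(m\sigma)$ that $(x,c-A^\top y,t)$ is a centered state. If the attempt aborts or fails the check, repeat the epoch from its starting state with new random signs. The expected number of attempts is at most two, and an accepted state is always centered. This proves Proposition 7. ∎

## 5. Proof of Theorems 1 and 2

We reduce the original problem to two normalized programs with $m=O(n)$, $\sigma=O(\tau\log n)$ and $\log(1/\zeta)=O(\Lambda)$.

**Step 1: ordering the columns.** This is a form of the standard bound of pathwidth by treewidth times a logarithm [BGHK].

Root the tree decomposition. The support of a column is a clique, so it lies in some bag. To find such a bag, take the highest bag containing each row of the support, and choose the deepest of these. Assign the column to it, and assign zero columns to the root.

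List the bags in depth-first preorder, visiting a child with the largest subtree last. Order the columns by their bags. All this takes time $\tilde O(n\tau)$.

Consider a cut in this order, and let $a$ be the bag of the last column before the cut. Let $Z$ consist of $a$ and those proper ancestors of $a$ that have a child later than $a$ in the list. At each such ancestor, the path to $a$ enters a child that is not last, so the subtree size at least halves. Hence $|Z|=O(\log n)$.

A row crossing the cut occurs in a bag no later than $a$ and in a bag no earlier than $a$. It therefore occurs in every bag on the path between them. This path either contains $a$, or uses an edge from a parent earlier than $a$ to a child later than $a$. Such a parent is an ancestor of $a$, so in both cases the path meets $Z$. The cutwidth is thus at most $(\tau+1)|Z|=O(\tau\log n)$.

**Step 2: programs whose box center is feasible.** Suppose the center of the box satisfies the equality constraints, and these have full row rank.

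Rescale each variable to $[0,2]$. Add dummy variables in $[0,2]$, with zero columns, until the number of variables is a power of two. Next to each $x_i$, insert a variable $x_i'\ge0$ with the constraint $x_i+x_i'=2$. Scale the objective so that $\|c\|_\infty=1$; a constant objective needs no work.

The result is normalized. The point $\mathbf 1$ is feasible, the new rows sum to $\mathbf 1^\top$, and the rows remain independent. The cutwidth grows by at most one. So Proposition 7 solves the box program with additive error at most $\zeta$ times the range of its objective over the box.

**Step 3: the general case.** Let $x^0=(\ell+u)/2$. Introduce a scalar $\eta$ and the constraints
$$Ax+\eta\,(b-Ax^0)=b,\qquad\ell\le x\le u.\tag{13}$$
They are satisfied by $(x^0,1)$. So Step 2 applies whenever $\eta$ is restricted to an interval centered at $1$.

The column of $\eta$ may be dense, so we replace it by copies. Insert a copy $\eta_i$ just after $x_i$, and add the constraints $\eta_i=\eta_{i+1}$. Each row of (13) uses the copy that follows its first nonzero column in $A$.

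The rows remain independent. The cutwidth grows by at most two. Indeed, a cut gains at most one constraint $\eta_i=\eta_{i+1}$, and at most one row of $A$ whose support is a single column.

We may assume $L>0$; otherwise replace $c$ by any unit vector. We solve two programs.

*First program.* Minimize $\eta\in[-1,3]$ subject to (13). Let $x^\circ$ satisfy $Ax^\circ=b$ and $\ell+r\le x^\circ\le u-r$. The pair $(x^\circ+\eta(x^0-x^\circ),\eta)$ is feasible for $\eta=-r/R$. So $\zeta=r/(8R)$ gives a feasible $(x',\eta')$ with
$$\eta'\le-r/(2R).$$

*Second program.* Put $\Omega=8LR^2/(r\varepsilon)$. Minimize $c^\top x+\Omega\eta$ subject to (13) and $\eta\in[0,2]$. The optimum is at most $\mathrm{OPT}$, and the objective has range at most $3\Omega$ over the box. So $\zeta=\varepsilon^2r/(48R)$ gives a feasible $(x'',\eta'')$ with
$$c^\top x''+\Omega\eta''\le\mathrm{OPT}+\varepsilon LR/2 .$$
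Since $c^\top x$ varies by at most $LR$ over the box, $0\le\eta''\le2LR/\Omega=r\varepsilon/(4R)$.

*Combining them.* Let $\pi=\eta''/(\eta''-\eta')$, so that $0\le\pi\le\varepsilon/2$. Output $x=\pi x'+(1-\pi)x''$. This point lies in the box. It satisfies $Ax=b$ because $\pi\eta'+(1-\pi)\eta''=0$. Finally,
$$c^\top x\le c^\top x''+\pi LR\le\mathrm{OPT}+\varepsilon LR .$$

Both programs have $m=O(n)$, $\sigma=O(\tau\log n)$ and $\log(1/\zeta)=O(\Lambda)$. The two algorithms of Proposition 7 now give Theorems 1 and 2. ∎

**Remark.** With classical matrix multiplication, a node in the proof of Theorem 4(b) costs $\tilde O(w^2\min(k_v,w))=\tilde O(w^{5/2}\sqrt{k_v})$. The deterministic algorithm then takes time $\tilde O(n\tau^2\Lambda)$. So the original bound of [DLY] needs neither randomness nor fast multiplication.
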